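\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sk}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\col}{col}
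\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Homotopy types, collapsibility, and torsion of {\v C}ech complexes of hypercube graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\N(\I_n,r)$ be the nerve of the closed balls of radius $\frac r2$ about the vertices of the hypercube graph $\I_n$.
Adams, Shukla, and Singh found its homotopy type for $r=2$ and the degrees of its nonzero homology for $r=3$.
We strengthen their results in four ways.
First, we determine the homotopy type for $r=3$ and $r=4$: it is an explicit wedge of spheres.
Second, we locate the top nonzero homology at every scale.
Its degree is $2^{k+1}-2$ if $r=2k$ and $n\ge k+1$, and $2^{k+2}-\Theta(2^k/k)$ if $r=2k+1$ and $n\ge k+2$.
The same method proves Shukla's conjecture that the Vietoris--Rips complex of $\I_n$ at scale $r<n$ has collapsibility number $2^r$.
Third, every finite abelian group is a summand of a homology group of $\N(\I_n,r)$ once $r$ is large and $n\ge\lfloor r/2\rfloor+2$, so these complexes are not wedges of spheres.
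Finally, the inclusion $\N(\I_n,r)\hookrightarrow\N(\I_n,r+1)$ is always null-homotopic.
\end{abstract}

\maketitle

\section{Introduction}

Regard a finite connected simple graph $G$ as a geodesic space whose edges have length one.
For an integer $r\ge0$, the \emph{\v{C}ech complex} $\N(G,r)$ has vertex set $V(G)$, and its simplices are the sets of vertices that lie within distance $\frac r2$ of a common point of this space.
For small positive $r$, the nerve theorem identifies $\N(G,r)$ with $G$ up to homotopy.
Persistent homology uses all scales, however, and beyond the range of the nerve theorem complete answers are rare.
Cycle graphs are one case where they exist~\cite{AAFPP}.
This paper concerns the hypercube graphs $\I_n$.

The Vietoris--Rips complexes $\VR(\I_n;r)$, whose simplices are the vertex sets of diameter at most $r$, have received more attention.
They are wedges of spheres for $r=2$ by Adamaszek and Adams~\cite{AA} and for $r=3$ by Feng~\cite{Feng}.
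Further information on their homology appears in~\cite{AV,BEG,BFW,GMW}.
Shukla~\cite{Shukla} conjectured that their collapsibility number is $2^r$ whenever $n>r$, and proved this for $r=2,3$.
Selvaraja~\cite{Sel} recently settled the case $n=r+2$, and derived the general upper bound $2^{r+1}-4$, for $r\ge2$, from a theorem of Gao and Zhao discussed below.

The study of $\N(\I_n,r)$ was begun by Adams, Shukla, and Singh~\cite{ASS}.
They proved that $\N(\I_n,2)$ is a wedge of $2$-spheres.
For $n\ge4$ they proved that $\N(\I_n,3)$ has collapsibility number $5$ and has nonzero reduced homology exactly in degrees $3$ and $4$.
They also showed that $\N(\I_n,r)\hookrightarrow\N(\I_n,r+2)$ is null-homotopic.
In~\cite[Section~7]{ASS} they asked the following, where $n\ge\lceil r/2\rceil+1$ in (Q2) and (Q3).
\begin{enumerate}
\item[(Q1)] Is $\N(\I_n,r)$ always a wedge of spheres up to homotopy?
\item[(Q2)] Are the degrees of its nonzero reduced homology exactly $r$ and $2^{k+1}-2$ when $r=2k$, and exactly $r$ and $3\cdot2^k-2$ when $r=2k+1$?
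\item[(Q3)] Is its collapsibility number $2^{k+1}-1$ when $r=2k$, and $3\cdot2^k-1$ when $r=2k+1$?
\item[(Q4)] Is $\N(\I_n,r)\hookrightarrow\N(\I_n,r+1)$ null-homotopic?
\end{enumerate}

We improve their results and answer all four questions.
In Theorem~\ref{thm:34} we find the homotopy types of $\N(\I_n,3)$ and $\N(\I_n,4)$.
In Theorems~\ref{thm:collapse} and~\ref{thm:top} we extend their dimension bound from $r=3$ to all scales.
The even formula in (Q3) is correct.
The odd formula is not: the collapsibility number is $(4-o(1))2^k$, and the top homology lies in degree $2^{k+2}-\Theta(2^k/k)$, uniformly in $n\ge k+2$.
The same tool proves Shukla's conjecture in full (Theorem~\ref{thm:rips}).
In Theorem~\ref{thm:torsion} we show that at large scales the homology of $\N(\I_n,r)$ contains any prescribed finitely generated groups in consecutive degrees, and so does that of $\VR(\I_n;r)$.
Thus (Q1) and (Q2) have negative answers.
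In Theorem~\ref{thm:persistence} we answer (Q4) positively.

The even case of (Q3) is close to earlier work.
Alon, Jin, and Sudakov~\cite{AJS} proved that Hamming balls of radius $k$ have Helly number $2^{k+1}$.
As reported in~\cite{Sel}, a preprint of Gao and Zhao proves the skew version: if $d(x_i,y_i)>k$ for $1\le i\le t$ and $d(x_i,y_j)\le k$ for $i<j$, then $t\le2^{k+1}$.
The even case also follows quickly from that theorem and a bound of Lew~\cite{Lew}.
We know the work of Gao and Zhao only through~\cite{Sel}, and we claim no priority for this case or for the auxiliary Corollary~\ref{cor:linear}.
The odd scales and Shukla's conjecture use more than the skew inequality.

Section~\ref{sec:prelim} collects notation and quoted results, and Section~\ref{sec:description} relates $\N(\I_n,r)$ to independence complexes.
Section~\ref{sec:34} treats $r=3,4$, and Section~\ref{sec:general} treats general $r$.
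Persistence is the subject of Section~\ref{sec:persistence}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

All complexes are finite, and (co)homology has integer coefficients.

\subsection*{Hypercube graphs}

The graph $\I_n$ has vertex set $\{0,1\}^n=\F_2^n$, and $x\sim y$ when the Hamming distance $d(x,y)$ is $1$.
We write $|x|$ for the weight of $x$, $\be_i$ for the unit vectors, $x^{i_1,\ldots,i_t}=x+\be_{i_1}+\cdots+\be_{i_t}$, and $N_k[x]=\{y:d(x,y)\le k\}$.
A vertex is \emph{even} or \emph{odd} according to its weight.
A \emph{subcube} is obtained by fixing some of the coordinates.

For $a\in\Z$, let $\eta_a(x)\in V(\I_{n+1})$ be obtained from $x$ by appending the bit that makes the weight congruent to $a$ modulo $2$.
Then
\begin{equation}\label{eq:parity}
d(\eta_a(x),\eta_b(y))\text{ is the element of }\{d(x,y),\,d(x,y)+1\}\text{ with the parity of }a+b.
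\end{equation}

Let $\square_n^q$ be the $q$-skeleton of $[0,1]^n$, that is, the set of points with at most $q$ fractional coordinates.
For $1\le q\le n$ it is $q$-dimensional and $(q-1)$-connected.
By an Euler characteristic count, it is homotopy equivalent to a wedge of
\[
c(n,q)=\sum_{i=q+1}^n(-1)^{i-q-1}2^{n-i}\binom ni
\]
spheres of dimension $q$.

\subsection*{Simplicial complexes and nerves}

We write $\Delta^D$ for the full simplex on a set $D$, and $K[D]$ for the subcomplex of $K$ induced on $D$.
Simplicial maps $f,g\colon K\to L$ are \emph{contiguous} if $f(\sigma)\cup g(\sigma)\in L$ for all $\sigma\in K$; they are then homotopic.
A space $Y$ is a \emph{homotopy retract} of $X$ if some composite $Y\to X\to Y$ is homotopic to the identity.
Its (co)homology groups are then direct summands of those of $X$.
We use the nerve and gluing theorems in the following form; see~\cite[Section~10]{Bjorner} and~\cite[Section~4.G]{Hatcher}.

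\begin{theorem}\label{thm:nerve}
Let $X=\bigcup_iX_i$ and $Y=\bigcup_iY_i$ be finite covers of CW complexes by subcomplexes.
\begin{itemize}
\item[(i)] If all nonempty intersections of the $X_i$ are contractible, then $X$ is homotopy equivalent to the nerve of $\{X_i\}$.
\item[(ii)] If $f\colon X\to Y$ restricts to a homotopy equivalence $\bigcap_{i\in J}X_i\to\bigcap_{i\in J}Y_i$ for every nonempty $J$, then $f$ is a homotopy equivalence.
\end{itemize}
\end{theorem}

\subsection*{Collapsibility}

An \emph{elementary $d$-collapse} selects a face with at most $d$ vertices that lies in a unique maximal simplex, and removes all faces containing it.
The \emph{collapsibility number} $\col(K)$ is the least $d$ for which such steps reduce $K$ to the void complex.
By Wegner~\cite{Wegner}, $\tilde H_i(K)=0$ for all $i\ge\col(K)$.

\begin{proposition}[{Lew~\cite[Theorem~4]{Lew}}]\label{prop:lew}
The number $\col(K)$ is at most the largest $t$ for which there are vertices $x_1,\ldots,x_t$ and maximal simplices $\sigma_1,\ldots,\sigma_{t+1}$ of $K$ with $x_i\notin\sigma_i$ for all $i\le t$, and $x_i\in\sigma_j$ for all $i<j$.
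\end{proposition}

\subsection*{Independence complexes}

The simplices of $\Ind(G)$ are the independent sets of the graph $G$.
Disjoint unions of graphs correspond to joins of complexes.
We need two known facts; see also~\cite{Barmak}.

\begin{proposition}\label{prop:ind}
\leavevmode
\begin{itemize}
\item[(i)] \textup{(Nagel--Reiner~\cite{NR})} Let $G$ be bipartite with nonempty parts $A$ and $B$, and let $K$ be generated by the sets $\{a\in A:a\not\sim b\}$ for $b\in B$. Then $\Ind(G)\simeq\Sigma K$.
\item[(ii)] \textup{(Csorba~\cite{Csorba})} If $G'$ arises from $G$ by replacing one edge with a path of four edges, then $\Ind(G')\simeq\Sigma\Ind(G)$.
\end{itemize}
\end{proposition}

\section{Description of $\N(\I_n,r)$}
\label{sec:description}

By~\cite[Lemma~2.2]{ASS}, the complex $\N(\I_n,2k)$ is generated by the balls $N_k[v]$, and $\N(\I_n,2k+1)$ is generated by the sets
\[
F_e=N_k[v]\cup N_k[w]=N_{k+1}[v]\cap N_{k+1}[w],\qquad e=vw\in E(\I_n).
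\]
The second equality holds because $d(x,v)$ and $d(x,w)$ always differ by exactly one.

The coordinate projection onto a subcube $Q$ does not increase distances.
It therefore retracts $\N(\I_n,r)$ onto $\N(\I_n,r)[Q]=\N(Q,r)$, and likewise for Vietoris--Rips complexes.
Hence a direct summand of homology found for one value of $n$ is present for all larger $n$.
We use this without further comment.

The complex $\N(\I_n,r)$ is a simplex if $n\le\lceil r/2\rceil$, and
\begin{equation}\label{eq:sphere}
\N(\I_{k+1},2k)\cong\bs^{2^{k+1}-2}
\end{equation}
is the boundary of a simplex.
The next value of $n$ leads to independence complexes.
Part (i) below is implicit in~\cite{ASS,CT}; for part (ii), compare~\cite{Matsushita}.

\begin{lemma}\label{lem:duality}
Let $k\ge0$ and $m=k+2$. Then
\begin{itemize}
\item[(i)] $\tilde H_i(\N(\I_m,2k+1))\cong\tilde H^{2^m-i-3}(\Ind(\I_m))$ for all $i$;
\item[(ii)] $\Sigma\,\N(\I_m,2k)\simeq\Ind(\I_{m+1})$.
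\end{itemize}
\end{lemma}

\begin{proof}
In $\I_m$, the set $F_e$ is the complement of the edge antipodal to $e$.
So a set is a simplex of $\N(\I_m,2k+1)$ exactly when its complement is not independent, and (i) is combinatorial Alexander duality~\cite{BT}.

Similarly, $\N(\I_m,2k)$ is generated by the complements of the balls $N_1[y]$.
By~\eqref{eq:parity}, $x\in N_1[y]$ if and only if $\eta_0(x)\sim\eta_1(y)$ in $\I_{m+1}$.
Now (ii) follows from Proposition~\ref{prop:ind}(i).
\end{proof}

\section{The cases of $r=3$ and $r=4$}
\label{sec:34}

For $n\le2$ the complexes $\N(\I_n,3)$ and $\N(\I_n,4)$ are simplices.
The following theorem covers all other $n$.

\begin{theorem}\label{thm:34}
For $n\ge3$,
\[
\N(\I_n,3)\simeq\bigvee_{c(n,3)}\bs^3\ \vee\bigvee_{3\cdot2^{n-3}\binom n3}\bs^4
\qquad\text{and}\qquad
\N(\I_n,4)\simeq\bigvee_{c(n+1,4)}\bs^4\ \vee\bigvee_{2^{n-3}\binom{n+1}4}\bs^6.
\]
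\end{theorem}

Table~\ref{table} lists the first values.
The columns $n=4,5$ agree with the computer calculations in~\cite[Section~3]{ASS}, which we do not use.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $n=3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline
$r=3$: $(\beta_3,\beta_4)$ & $(0,3)$ & $(1,24)$ & $(9,120)$ & $(49,480)$ & $(209,1680)$ & $(769,5376)$\\
\hline
$r=4$: $(\beta_4,\beta_6)$ & $(0,1)$ & $(1,10)$ & $(11,60)$ & $(71,280)$ & $(351,1120)$ & $(1471,4032)$\\
\hline
\end{tabular}
\medskip
\caption{Betti numbers of $\N(\I_n,r)$ given by Theorem~\ref{thm:34}.}
\label{table}
\end{table}

For a complex $K$ with vertices in $\I_n$, let $K\sk q$ be the union of the complexes $K[Q]$ over all subcubes $Q$ of dimension at most $q$.
Decompositions by subcubes also appear in~\cite{ASS,AV,GMW}.
We first give a criterion for $K\simeq K\sk q$, and then we compute $K\sk q$.

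\begin{definition}
A nonempty set $D\subseteq V(\I_n)$ is \emph{$q$-small} if there are a subcube $P$ and an integer $t\ge0$ with $\dim P+t\le q$ such that, for each $x\in D$, we have $d(x,P)\le t$ and every neighbor of $x$ closer to $P$ lies in $D$.
\end{definition}

Taking $t=0$ shows that a nonempty subset of a subcube of dimension at most $q$ is $q$-small.

\begin{lemma}\label{lem:small}
Let $K$ be generated by a family of subsets of $V(\I_n)$ all of whose nonempty intersections, including the sets themselves, are $q$-small.
Then $K\simeq K\sk q$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:nerve}(ii), applied to the inclusion, it suffices to show that $(\Delta^D)\sk q$ is contractible when $D$ is $q$-small.
This complex is covered by the simplices $\Delta^{D\cap Q}$ with $\dim Q\le q$.
The space $Z=\conv(D)\cap\square_n^q$ is covered by the faces $\conv(D)\cap\conv(Q)=\conv(D\cap Q)$ of the polytope $\conv(D)$.
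The two covers have the same nerve, so $(\Delta^D)\sk q\simeq Z$.

Assume that $P=\{x:x_l=0\text{ for all }l\in J\}$.
Setting one coordinate in $J$ to zero maps $D$ into itself.
So $\conv(D)$ is closed under decreasing these coordinates towards zero.
Also $\sum_{l\in J}u_l\le t$ for $u\in\conv(D)$.

Put $\theta(a)=\max\{0,(t+1)a-t\}$.
This function fixes $0$ and $1$, and $\theta(a)\le a$ on $[0,1]$.
For $u\in Z$, move each $u_l$ with $l\in J$ linearly to $\theta(u_l)$.
No new fractional coordinate appears, so this homotopy stays in $Z$.
Afterwards at most $t$ coordinates in $J$ are nonzero, because at most $t$ of them exceeded $t/(t+1)$.
Now shrink them linearly to zero.
At most $\dim P+t\le q$ coordinates are fractional during this step, so we again stay in $Z$.
We end in the convex set $\conv(D\cap P)\subseteq Z$.
Hence $Z$ is contractible.
\end{proof}

\begin{lemma}\label{lem:assembly}
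Let $1\le q\le n$, and let $Y$ be a $(q-1)$-connected complex.
Suppose that $K[Q]$ is contractible for every subcube $Q$ of $\I_n$ with $\dim Q<q$, and that $K[Q]\simeq Y$ when $\dim Q=q$.
Then
\[
K\sk q\simeq\square_n^q\vee\bigvee_{2^{n-q}\binom nq}Y.
\]
\end{lemma}

\begin{proof}
Construct $f\colon\square_n^{q-1}\to K\sk{q-1}$ cell by cell so that $f(\conv Q)\subseteq K[Q]$ whenever $\dim Q<q$.
A nonempty intersection of subcubes is a subcube.
So by Theorem~\ref{thm:nerve}(ii), $f$ is a homotopy equivalence, and so is its restriction $\partial\conv Q\to K[Q]\sk{q-1}$ for each $q$-dimensional $Q$.

The complex $K\sk q$ is obtained from $K\sk{q-1}$ by attaching each such $K[Q]$ along $K[Q]\sk{q-1}$.
It is therefore homotopy equivalent to the double mapping cylinder of
\[
\square_n^{q-1}\longleftarrow\coprod_{\dim Q=q}\partial\conv Q\xrightarrow{\ f\ }\coprod_{\dim Q=q}K[Q].
\]
Since $Y$ is $(q-1)$-connected, each map $\partial\conv Q\to K[Q]$ may be replaced by a constant map.
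The cylinder then becomes $\square_n^q$ with a copy of $K[Q]$ attached at the center of each $q$-cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:34} for $r=3$]
Let $K=\N(\I_n,3)$, and let $D=\bigcap_{e\in E}F_e$ be nonempty, where $E$ is a nonempty set of edges.
We check that $D$ is $3$-small.
If the edges in $E$ meet pairwise, then they share a vertex $v$, since $\I_n$ has no triangles.
Then $N_1[v]\subseteq D\subseteq N_2[v]$, and we take $P=\{v\}$ and $t=2$.

Otherwise $E$ contains disjoint edges $e$ and $f$.
We show that $F_e\cap F_f$ lies in a subcube of dimension at most $3$.
If $e$ and $f$ are parallel, write $e=\{a\}\times\{0,1\}$ and $f=\{b\}\times\{0,1\}$ with $a\ne b$.
Then $F_e\cap F_f=(N_1[a]\cap N_1[b])\times\{0,1\}$.
Here $d(a,b)\le2$, and $N_1[a]\cap N_1[b]$ lies in the subcube spanned by $a$ and $b$.
If $e$ and $f$ are not parallel, we may write $e=\{0,1\}\times\{0\}\times\{0\}$ and $f=\{0\}\times\{0,1\}\times\{b\}$ with $0\ne b\in\{0,1\}^{n-2}$.
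A point $(x_1,x_2,y)$ of $F_e\cap F_f$ satisfies
\[
x_2+|y|\le1\qquad\text{and}\qquad x_1+d(y,b)\le1.
\]
So either $|b|=1$ and $y\in\{0,b\}$, or $|b|=2$, $x_1=x_2=0$, and $y$ lies in the square spanned by $0$ and $b$.
This proves the assertion.

By Lemma~\ref{lem:small}, $K\simeq K\sk3$.
The complex $K[Q]$ is a simplex if $\dim Q\le2$.
If $\dim Q=3$, it is $\N(\I_3,3)\simeq\bigvee_3\bs^4$ by~\cite[Example~3]{CT}; see~\cite[Section~3]{ASS}.
Lemma~\ref{lem:assembly} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:34} for $r=4$]
We pass to a cube of one more dimension.
Let $K=K_{n+1}$ be the complex on $V(\I_{n+1})$ generated by the balls $N_2[c]$ with $c$ even.
If some of these balls share an odd vertex $z$, then their centers are adjacent to $z$, so they also share an even vertex, namely any neighbor of $z$.
By~\eqref{eq:parity}, $d(\eta_0(x),\eta_0(y))\le2$ if and only if $d(x,y)\le2$.
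The nerve of these balls is thus isomorphic to $\N(\I_n,4)$, and
\begin{equation}\label{eq:model}
K_{n+1}\simeq\N(\I_n,4).
\end{equation}
This argument applies to every $n\ge0$, with $\I_0$ a point.

Let $C$ be a nonempty set of even vertices with $D=\bigcap_{c\in C}N_2[c]\ne\emptyset$.
We check that $D$ is $4$-small.
If two centers are at distance greater than $2$, then that distance is $4$ and $D$ lies in the subcube they span.
So assume that distinct centers are at distance $2$.
\begin{enumerate}
\item If $C=\{c\}$, take $P=\{c\}$ and $t=2$.
\item If $|C|=2$, write $C=\{z^i,z^j\}$. Then $D=N_1[z]\cup N_1[z^{i,j}]$. Take for $P$ the square spanned by $C$, and $t=1$.
\item If $|C|\ge3$, then three of the centers have the form $z^i,z^j,z^l$, where $z$ is their coordinatewise majority. Their balls intersect in $N_1[z]\cup\{z^{i,j,l}\}$, and this set contains both $C$ and $D$. Let $P$ be the $3$-dimensional subcube spanned by $z$ and $z^{i,j,l}$. If $z^{i,j,l}\in C$, then $D\subseteq P$. Otherwise all centers are adjacent to $z$, so $N_1[z]\subseteq D$, and we take $t=1$.
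\end{enumerate}
Lemma~\ref{lem:small} now gives $K\simeq K\sk4$.

Let $Q$ be a subcube of dimension $j\ge1$, with projection $\pi$.
If $c\notin Q$, then $N_2[c]\cap Q\subseteq N_1[\pi(c)]\subseteq N_2[c']$, where $c'$ is an even vertex of $Q$ equal or adjacent to $\pi(c)$.
Hence $K[Q]\cong K_j\simeq\N(\I_{j-1},4)$ by~\eqref{eq:model}.
This is contractible for $j\le3$, and is $\bs^6$ for $j=4$ by~\eqref{eq:sphere}.
Apply Lemma~\ref{lem:assembly} in $\I_{n+1}$ with $q=4$.
\end{proof}

\begin{example}\label{ex:7}
Theorem~\ref{thm:34} and Lemma~\ref{lem:duality}(ii) give $\Ind(\I_5)\simeq\bs^5\vee\bigvee_{10}\bs^7$.
By Lemma~\ref{lem:duality}(i), $\tilde H_{24}(\N(\I_5,7))\cong\Z$.
Hence $\col(\N(\I_n,7))\ge25$ for all $n\ge5$, whereas (Q3) proposes the value $23$.
\end{example}

\section{The case of general $r$}
\label{sec:general}

In this section we bound the collapsibility number and the top homological degree at all scales, and then we construct torsion.

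\subsection{A linear model}

Our upper bounds come from describing Hamming balls by linear equations in a space whose dimension does not depend on $n$.
G\"o\"os, Harms, Imbach, and Sokolov~\cite{GHIS} gave such a description in dimension at most $4^{k+1}$ for radius $k$, using determinants and a generic projection.
We use the classical spin module of a Clifford algebra~\cite{Chevalley} instead.

Let $m\ge2$, let $\F$ be a field, and let $S=\bigwedge\F^m=S_0\oplus S_1$ be the exterior algebra, graded by the parity of the degree.
Its dual is $S^*=S_0^*\oplus S_1^*$, and we read these indices modulo $2$.
Let $\varepsilon_j$ be exterior multiplication by the $j$th basis vector, and let $\partial_j$ be contraction with the $j$th dual basis vector.
These operators satisfy
\[
\varepsilon_j^2=\partial_j^2=0,\qquad
\varepsilon_i\varepsilon_j+\varepsilon_j\varepsilon_i=\partial_i\partial_j+\partial_j\partial_i=0,\qquad
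\varepsilon_i\partial_j+\partial_j\varepsilon_i=\delta_{ij}.
\]
Let $W\subseteq\operatorname{End}(S)$ be their linear span.
For $\lambda\in S^*$, put $\lambda W=\{\lambda\circ w:w\in W\}$.

\begin{lemma}\label{lem:spin}
For all $n\ge1$ and $m\ge2$ there are a finite field $\F$ and nonzero elements $s_x\in S_{|x|}$ and $\lambda_x\in S^*_{m+|x|}$, for $x\in V(\I_n)$, such that
\begin{itemize}
\item[(i)] $\lambda_y(s_x)\ne0$ if and only if $d(x,y)\in\{m,m+2,m+4,\ldots\}$;
\item[(ii)] $\lambda_xW$ has dimension $m$ and contains $\lambda_y$ for every $y\sim x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau\in S^*$ extract the coefficient in top degree $m$.
For $u_1,\ldots,u_n\in W$, to be chosen below, define
\[
g_x=u_1^{x_1}\cdots u_n^{x_n},\qquad \bar g_x=u_n^{x_n}\cdots u_1^{x_1},\qquad s_x=g_x(1),\qquad\lambda_x=\tau\circ\bar g_x.
\]
These elements have the stated parities.

For $u,w\in W$, both $u^2$ and $uw+wu$ are scalars.
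If $u^2\ne0$, then $u^{-1}$ is a multiple of $u$, and $uwu^{-1}=(uw+wu)u^{-1}-w\in W$.
Suppose that all $u_i^2$ are nonzero.
Then every product of the $u_i$ is invertible and normalizes $W$, and $\bar g_x$ is a nonzero multiple of $g_x^{-1}$.
In particular $s_x\ne0$ and $\lambda_x\ne0$.

If $y=x^i$, then $\bar g_x$ and $\bar g_y$ are, in some order, of the form $ab$ and $au_ib=ab\,(b^{-1}u_ib)$.
Hence $\bar g_y\in\bar g_xW$, and so $\lambda_y\in\lambda_xW$.
Also $\lambda_xW=(\tau W)\bar g_x$, and $\tau W$ has basis $\tau\varepsilon_1,\ldots,\tau\varepsilon_m$ because $\tau\partial_j=0$.
This proves (ii).

Following a path of length $d=d(x,y)$ gives $\bar g_y=\bar g_xw_1\cdots w_d$ with $w_i\in W$.
Thus $\bar g_yg_x$ is a scalar multiple of the product of the $d$ elements $g_x^{-1}w_ig_x\in W$.
Each $\varepsilon_j$ or $\partial_j$ changes the degree by one.
So $\lambda_y(s_x)=\tau(\bar g_yg_x(1))$ vanishes unless $d\in\{m,m+2,\ldots\}$.

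It remains to choose the $u_i$.
Fix $x,y$ with $d(x,y)\in\{m,m+2,\ldots\}$.
Then $\lambda_y(s_x)$ is a polynomial with integer coefficients in the coordinates of $u_1,\ldots,u_n$.
The operators $\gamma_j=\varepsilon_j+\partial_j$ anticommute with one another and have square $1$.
Substitute $\gamma_1,\ldots,\gamma_m$ for the $u_i$ at $m$ of the positions where $x$ and $y$ differ, and $\gamma_1$ for all other $u_i$.
The other positions contribute an even number of factors to $\bar g_yg_x$.
So $\bar g_yg_x=\pm\gamma_1\cdots\gamma_m$, and the polynomial takes the value $\pm1$.
It is therefore nonzero modulo every prime, as are the polynomials $u_i^2$.
For a prime $p$ larger than the degree of the product of all these polynomials, that product is nonzero at some point over $\F=\F_p$.
This point gives the required $u_i$.
\end{proof}

\begin{corollary}\label{cor:linear}
For all $n\ge1$ and $k\ge0$ there are a vector space of dimension $2^{k+1}$, vectors $a_x$ in it, and nonzero functionals $\alpha_x$ on it, for $x\in V(\I_n)$, such that $\alpha_y(a_x)=0$ if and only if $d(x,y)\le k$.
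\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:spin} to $\I_{n+1}$ with $m=k+2$.
Take $a_x=s_{\eta_0(x)}\in S_0$ and $\alpha_y=\lambda_{\eta_m(y)}\in S_0^*$.
By~\eqref{eq:parity}, the distance between $\eta_0(x)$ and $\eta_m(y)$ has the parity of $m$, and it is at least $m$ exactly when $d(x,y)\ge k+1$.
\end{proof}

For the odd scale $2k+1$ we apply Lemma~\ref{lem:spin} to $\I_n$ itself, again with $m=k+2$.
For an edge $e=vw$, let $L_e\subseteq S^*$ be the span of $\lambda_v$ and $\lambda_w$.
These have opposite parities, so $L_e$ is a graded subspace of dimension $2$.
Moreover,
\begin{equation}\label{eq:edge}
x\in F_e\iff L_e\text{ annihilates }s_x.
\end{equation}
Indeed, if $x\in F_e$ then $d(x,v)$ and $d(x,w)$ are both less than $m$.
Otherwise they are consecutive integers that are at least $m-1$, and so one of them lies in $\{m,m+2,\ldots\}$.

\subsection{Collapsibility}

\begin{theorem}\label{thm:collapse}
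Let $k\ge0$.
\begin{itemize}
\item[(i)] If $n\ge k+1$, then $\col(\N(\I_n,2k))=2^{k+1}-1$.
\item[(ii)] If $n\ge k+2$, then $\col(\N(\I_n,2k+1))\le2^{k+2}-2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $x_1,\ldots,x_t$ and $\sigma_1,\ldots,\sigma_{t+1}$ be as in Proposition~\ref{prop:lew}.

In case (i), write $\sigma_j=N_k[y_j]$.
The vector $a_{x_i}$ is annihilated by $\alpha_{y_j}$ for all $j>i$, but not by $\alpha_{y_i}$.
Since $\alpha_{y_{t+1}}\ne0$, the functionals $\alpha_{y_1},\ldots,\alpha_{y_{t+1}}$ are linearly independent.
Thus $t+1\le2^{k+1}$.
The lower bound follows from~\eqref{eq:sphere}.

In case (ii), write $\sigma_j=F_{e_j}$.
By~\eqref{eq:edge}, $L_{e_i}\not\subseteq\sum_{j>i}L_{e_j}$ for each $i\le t$.
Since $\dim L_{e_{t+1}}=2$, we get $t+2\le\dim S^*=2^{k+2}$.
\end{proof}

Theorem~\ref{thm:top} will show that (ii) is asymptotically sharp.
For Vietoris--Rips complexes, the vertices of a simplex supply both vectors and functionals, and this saves a factor of two.

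\begin{theorem}\label{thm:rips}
If $n>r\ge1$, then $\col(\VR(\I_n;r))=2^r$.
\end{theorem}

\begin{proof}
The complex $\VR(\I_{r+1};r)$ is the boundary of a cross-polytope, a sphere of dimension $2^r-1$.
This gives the known lower bound.

For the upper bound, take $x_i$ and $\sigma_j$ as in Proposition~\ref{prop:lew}, and use Corollary~\ref{cor:linear} with $k=r$.
Since $\sigma_i$ is maximal, it contains a vertex $y_i$ with $d(x_i,y_i)>r$.
For $i<j$ we have $d(x_i,y_j)\le r$.
Hence both $t\times t$ matrices $(\alpha_{y_j}(a_{x_i}))$ and $(\alpha_{x_i}(a_{y_j}))$ are triangular with nonzero diagonal.
So the vectors $a_{x_1},\ldots,a_{x_t}$ are independent, and so are the functionals $\alpha_{x_1},\ldots,\alpha_{x_t}$.
All the $x_i$ lie in $\sigma_{t+1}$, so each of these functionals annihilates each of these vectors.
Therefore $2t\le2^{r+1}$.
\end{proof}

\subsection{Homology}

We first construct homology classes.
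When $H$ has no vertices, the next lemma is the cross-cycle construction of Jonsson~\cite{Jonsson}; see Adamaszek~\cite[Lemma~2.2]{Adamaszek}.
In that case $\Ind(H)=\bs^{-1}$.

\begin{lemma}\label{lem:matching}
Let $M$ be an induced matching with $t\ge1$ edges in a graph $G$, and let $\sigma$ consist of one endpoint of each edge of $M$.
Let $H$ be obtained from $G$ by deleting $\sigma$ and all its neighbors.
If no edge of $G$ joins $H$ to $M$, then $\Sigma^t\Ind(H)$ is a homotopy retract of $\Ind(G)$.
\end{lemma}

\begin{proof}
The join $J=\Ind(M)*\Ind(H)\cong\Sigma^t\Ind(H)$ is a subcomplex of $X=\Ind(G)$.
Let $J'\subseteq J$ and $X'\subseteq X$ consist of the faces that do not contain $\sigma$.
The faces containing $\sigma$ are the same in $J$ and in $X$, so $J/J'=X/X'$.
Now $J'$ is the join of $\Ind(H)$ with the sphere $\Ind(M)$ minus one open facet, so it is contractible.
Hence the composite $J\to X\to X/X'=J/J'$ is a homotopy equivalence.
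\end{proof}

\begin{proposition}\label{prop:classes}
\leavevmode
\begin{itemize}
\item[(i)] If $n\ge r+1$, then $\tilde H_r(\N(\I_n,r))\ne0$.
\item[(ii)] If $n\ge m=k+2$ and $2\le j\le\log_2(m+1)$, then $\tilde H_{2^m-2^{m-j}-2}(\N(\I_n,2k+1))\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), take $n=r+1$.
The boundary of $[0,1]^n$ has the standard triangulation whose maximal simplices are the monotone paths with $r$ edges.
Such a path lies within distance $\frac r2$ of its midpoint, so this $r$-sphere is a subcomplex of $\N(\I_n,r)$.
Consider the map $\N(\I_n,r)\to[0,1]^n$ that fixes the vertices and is affine on simplices.
If $r=2k$, a point $u$ in the image of the simplex on $N_k[v]$ satisfies $\sum_l|u_l-v_l|\le k$.
If $r=2k+1$ and $e=vv^i$, a point in the image of the simplex on $F_e$ satisfies $\sum_{l\ne i}|u_l-v_l|\le k$.
At the center of the cube, the relevant sum equals $k+\frac12$ in both cases.
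So the map misses the center, and radial projection retracts $\N(\I_n,r)$ onto the sphere.

For (ii) we use a Hamming code with repeated columns.
Choose a linear map $\phi\colon\F_2^m\to\F_2^j$ such that the $\phi(\be_i)$ are nonzero, take every nonzero value, and take the value $\phi(\be_1)$ only once.
Let $\sigma=\ker\phi$.
The edges $xx^1$ with $x\in\sigma$ form an induced matching, and every vertex outside $\sigma$ has a neighbor in $\sigma$.
By Lemma~\ref{lem:matching}, $\bs^{2^{m-j}-1}$ is a homotopy retract of $\Ind(\I_m)$.
Now apply Lemma~\ref{lem:duality}(i).
\end{proof}

Together with~\eqref{eq:sphere}, this shows that the degrees listed in (Q2) do occur when $n\ge r+1$.
The value $3\cdot2^k-2$ is the case $j=2$, and larger $j$ give higher degrees.
We now show that the largest $j$ is close to optimal.
Let $h(n,r)$ be the largest $i$ with $\tilde H_i(\N(\I_n,r))\ne0$.

\begin{theorem}\label{thm:top}
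If $n\ge k+1$, then $h(n,2k)=2^{k+1}-2$.
If $k\ge1$ and $n\ge m=k+2$, then
\[
2^m-2^{m-\lfloor\log_2(m+1)\rfloor}-2\ \le\ h(n,2k+1)\ \le\ 2^m-\left\lceil\frac{2^{m-1}}m\right\rceil-2.
\]
In particular, $h(n,2k+1)=2^{k+2}-\Theta(2^k/k)$ and $\col(\N(\I_n,2k+1))=(4-o(1))2^k$, uniformly in $n\ge k+2$.
\end{theorem}

For $r=3$ both bounds equal $4$, the value found in~\cite{ASS}.

\begin{proof}
The even case follows from~\eqref{eq:sphere} and Theorem~\ref{thm:collapse}(i), and the odd lower bound is Proposition~\ref{prop:classes}(ii).
The last sentence follows from the displayed bounds and Theorem~\ref{thm:collapse}(ii).
It remains to prove that $\tilde H_i(\N(\I_n,2k+1))=0$ for
\[
i\ge i_0\coloneqq2^m-\lceil2^{m-1}/m\rceil-1.
\]

We first enlarge the complex.
Let $A$ be the disjoint union of $V(\I_n)$ and the finite set $(S_0\cup S_1)\setminus\{0\}$, and put $s_a=a$ for $a$ in the second set.
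Let $K$ be generated by the sets
\[
\widetilde F_e=\{a\in A:L_e\text{ annihilates }s_a\},\qquad e\in E(\I_n).
\]
By~\eqref{eq:edge}, $\N(\I_n,2k+1)$ is an induced subcomplex of $K$.
It suffices to prove that
\begin{equation}\label{eq:links}
\tilde H_i(\lk_K\sigma)=0\quad\text{for all }i\ge i_0\text{ and all }\sigma\in K,\text{ including }\sigma=\emptyset.
\end{equation}
Indeed, this property survives the deletion of a vertex $a$.
For $\sigma\in K\setminus a$, either the link is unchanged, or $\sigma\cup\{a\}\in K$ and Mayer--Vietoris gives an exact sequence
\[
\tilde H_i(\lk_K(\sigma\cup\{a\}))\to\tilde H_i(\lk_{K\setminus a}\sigma)\to\tilde H_i(\lk_K\sigma).
\]

Fix $\sigma\in K$, and let $E\ne\emptyset$ be the set of edges $e$ with $\sigma\subseteq\widetilde F_e$.
For $T\subseteq E$ write $L_T=\sum_{e\in T}L_e$, and put
\[
L=L_E,\qquad\ell=\dim L,\qquad\mu=\left\lceil\frac{\ell}{2m}\right\rceil.
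\]
The link of $\sigma$ is generated by the sets $\widetilde F_e\setminus\sigma$ with $e\in E$.
If $L$ annihilates $s_a$ for some $a\notin\sigma$, then the link is a cone, so assume otherwise.
Then the sets indexed by a nonempty $T$ have no common element if $L_T=L$.
If $L_T\ne L$, then, since $L_T$ is graded, some homogeneous vector is annihilated by $L_T$ and not by $L$.
This vector is an element of $A\setminus\sigma$ common to those sets.
By the nerve theorem,
\begin{equation}\label{eq:nonspanning}
\lk_K\sigma\simeq\{T\subseteq E:L_T\ne L\}.
\end{equation}

For $E'\subseteq E$ and a subspace $B\subseteq L$, define a chain complex $C(E',B)$ as follows.
Take the augmented chain complex of the simplex on $E'$, with $T$ placed in degree $|T|$, and divide by the span of those $T$ with $B+L_T\ne L$.
By~\eqref{eq:nonspanning}, $\tilde H_i(\lk_K\sigma)\cong H_{i+2}(C(E,0))$.
For $e\in E'$, separating the sets that contain $e$ gives a short exact sequence of complexes
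\begin{equation}\label{eq:ses}
0\to C_*(E'\setminus e,B)\to C_*(E',B)\to C_{*-1}(E'\setminus e,B+L_e)\to0.
\end{equation}

\begin{claim}\label{claim:vanishing}
\leavevmode
\begin{itemize}
\item[(a)] $H_j(C(E',B))=0$ for $j>\ell-\dim B$.
\item[(b)] If $B=L_{e_1}\oplus\cdots\oplus L_{e_t}$ with $t\ge0$ and $e_1,\ldots,e_t\in E$, then $H_j(C(E',B))=0$ for $j>\ell-t-\mu$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:vanishing}]
Both parts are proved by induction on $|E'|$.
Part (a) is clear for $E'=\emptyset$, so let $e\in E'$.
If $L_e\subseteq B$, then coning with $e$ contracts $C(E',B)$.
Otherwise $\dim(B+L_e)>\dim B$, and (a) follows from~\eqref{eq:ses}.

For (b), if some $e\in E'$ has $L_e\cap B=0$, use~\eqref{eq:ses} and the induction hypothesis for $B$ and for $B\oplus L_e$.
So suppose that there is no such edge, as happens in particular when $E'=\emptyset$.
Let $B'=\sum_z\lambda_zW$, where $z$ runs over the endpoints of $e_1,\ldots,e_t$.
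By Lemma~\ref{lem:spin}(ii), $\dim B'\le2mt$ and $B\subseteq B'$.
By linearity, $\beta W\subseteq B'$ for all $\beta\in B$.
For $e=vw\in E'$, the subspace $L_e\cap B$ is nonzero and graded, so it contains $\lambda_v$ or $\lambda_w$, say $\lambda_v$.
Then $\lambda_w\in\lambda_vW\subseteq B'$.
Consequently $B+L_{E'}\subseteq B'$.
If $t<\mu$, then $\dim B'<\ell$, and so $C(E',B)=0$.
If $t\ge\mu$, then $\ell-\dim B=\ell-2t\le\ell-t-\mu$, and (a) applies.
\end{proof}

Part (b) with $t=0$ gives $\tilde H_i(\lk_K\sigma)=0$ for $i\ge\ell-\mu-1$.
The quantity $\ell-\mu=\lfloor\ell(1-\frac1{2m})\rfloor$ is nondecreasing in $\ell$, and $\ell\le2^m$.
This proves~\eqref{eq:links}.
\end{proof}

\subsection{Torsion}

We now use Lemma~\ref{lem:matching} with a prescribed graph $H$.
The plan is to build the required configuration in a dense Cayley graph and then pull it back to the hypercube.

\begin{proposition}\label{prop:universal}
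Let $X$ be a nonempty finite simplicial complex.
For all sufficiently large $n$, each of $\Ind(\I_n)$ and $\VR(\I_n;n-2)$ has an iterated suspension of $X$ as a homotopy retract.
\end{proposition}

\begin{proof}
\emph{Step 1: the graph $H$.}
The barycentric subdivision of a triangulation of $X\vee\bs^1$ is a flag complex, so it equals $\Ind(G_0)$ for a graph $G_0$, say with $b$ edges.
Subdivide every edge of $G_0$ once to get $G_1$, and every edge of $G_1$ once to get $H$.
By Proposition~\ref{prop:ind}(ii),
\begin{equation}\label{eq:H}
\Ind(H)\simeq\Sigma^bX\vee\bs^{b+1}.
\end{equation}
If $G_1$ has vertex set $\{1,\ldots,a\}$, then $H$ is the subgraph of $\I_a$ induced on
\[
R=\{\be_1,\ldots,\be_a\}\cup\{\be_i+\be_j:ij\in E(G_1)\}.
\]

\emph{Step 2: the dense configuration.}
Let $\Gamma=\F_2^a\oplus\F_2^8$, and let $p_1,\ldots,p_4,q_1,\ldots,q_4$ be the standard basis of the second summand.
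Put
\begin{gather*}
U=R\cup\{p_1,\ldots,p_4,q_1,\ldots,q_4\},\\
T_0=\{\be_1,\ldots,\be_a,\ p_1+q_1,\ldots,p_4+q_4\},\qquad T_1=\Gamma\setminus(U+U).
\end{gather*}
The set $T_0$ is linearly independent.
Joining two elements of $U$ when their sum lies in $T_0$ gives the disjoint union of $H$ and the four edges $p_iq_i$.
We claim that
\begin{equation}\label{eq:dominate}
\text{for every }g\in\Gamma\setminus U\text{ there is an }i\text{ with }g+p_i\in T_1.
\end{equation}
Let $\omega(g)$ be the weight of the second component of $g$.
Every element of $U+U$ has $\omega\le2$.
Its first component lies in $R$ if $\omega=1$, and is zero if $\omega=2$.
Suppose that $g+p_i\in U+U$ for all four $i$.
Some $p_i$ does not occur in $g$, since otherwise $\omega(g+p_1)\ge3$.
For this $i$ we have $\omega(g+p_i)=\omega(g)+1$.
So either $\omega(g)=0$ and $g\in R$, or $\omega(g)=1$ and $g$ is one of the $p_j,q_j$.
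This proves~\eqref{eq:dominate}.

The set $T_1$ contains all $g$ with $\omega(g)\ge3$, so $|T_1|\ge\frac{219}{256}|\Gamma|>\frac12|\Gamma|$.
Hence $T_1+T_1=\Gamma$.

\emph{Step 3: pulling back.}
Both complexes in the statement have the form $\Ind(G)$ for a Cayley graph $G$ of $\F_2^n$.
For $\Ind(\I_n)$ the generators are the unit vectors.
For $\VR(\I_n;n-2)$ they are $\one,\one+\be_1,\ldots,\one+\be_n$, where $\one$ is the all-ones vector.

If $n\ge|T_0|+|T_1|+1$, there is a linear map $\phi\colon\F_2^n\to\Gamma$ that sends $|T_0|$ of the generators, which we call \emph{special}, bijectively onto $T_0$, and sends the other generators onto $T_1$.
This is clear in the first case.
In the second case the only nontrivial relation among the generators is $\sum_i(\one+\be_i)=(n+1)\one$.
Assign suitable values to all generators except $\one+\be_1$ and $\one+\be_2$.
The relation prescribes the sum of the last two values, and both can be chosen in $T_1$ because $T_1+T_1=\Gamma$.

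The map $\phi$ is surjective, and since $T_0$ is independent, it has a linear section $\psi$ whose image contains the special generators.
By the definition of $T_1$, two adjacent vertices of $\phi^{-1}(U)$ differ by a special generator.
So no edges join different translates $z+\psi(U)$ with $z\in\ker\phi$, and each translate induces a copy of $H$ together with four disjoint edges.
Let $M$ consist of these $4c$ edges, where $c=|\ker\phi|$, and let $\sigma=\phi^{-1}\{p_1,\ldots,p_4\}$.
By~\eqref{eq:dominate}, every vertex outside $\phi^{-1}(U)$ has a neighbor in $\sigma$.
Deleting $\sigma$ and its neighbors therefore leaves exactly $c$ disjoint copies of $H$, with no edges to $M$.

By Lemma~\ref{lem:matching}, the $4c$-fold suspension of the join of $c$ copies of $\Ind(H)$ is a homotopy retract of $\Ind(G)$.
Using~\eqref{eq:H}, retract one join factor onto $\Sigma^bX$ and all the others onto $\bs^{b+1}$.
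The result is an iterated suspension of $X$.
\end{proof}

\begin{theorem}\label{thm:torsion}
Let $A_0,\ldots,A_l$ be finitely generated abelian groups.
There is an $r_0$ such that, for all $r\ge r_0$ and $n\ge\lfloor r/2\rfloor+2$, there is an $s$ for which
\[
A_i\text{ is a direct summand of }\tilde H_{s+i}(\N(\I_n,r))\qquad(0\le i\le l).
\]
The same statement holds for $\VR(\I_n;r)$ with $n\ge r+2$.
In particular, for all large $r$ and all $n$ in these ranges, neither complex is homotopy equivalent to a wedge of spheres.
\end{theorem}

\begin{proof}
Choose finite wedges of spheres and Moore spaces $X$ and $X'$ with $\tilde H_{i+1}(X)\cong A_i$ and $\tilde H^{l+2-i}(X')\cong A_i$ for $0\le i\le l$.
It suffices to treat the smallest allowed $n$.
For $r=2k$, apply Proposition~\ref{prop:universal} to $X$ and $\Ind(\I_{k+3})$, and use Lemma~\ref{lem:duality}(ii).
For $r=2k+1$, apply it to $X'$ and $\Ind(\I_{k+2})$, and use Lemma~\ref{lem:duality}(i).
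For Vietoris--Rips complexes, apply it to $X$ and $\VR(\I_{r+2};r)$.
The last assertion follows by taking $A_0=\Z/2$.
\end{proof}

The ranges of $n$ cannot be enlarged, since for smaller $n$ the complexes are simplices or spheres.

\section{Persistence}
\label{sec:persistence}

We show that every reduced homology class of the \v{C}ech filtration dies after a single step.
The proof of~\cite[Theorem~6.1]{ASS}, which follows an idea of Virk (see~\cite{AV}), flattens one coordinate at a time.
As observed in~\cite{ASS}, for odd $r$ such a projection need not be contiguous to the inclusion at scale $r+1$.
We get around this by moving the even vertices before the odd ones.

\begin{theorem}\label{thm:persistence}
For all $n\ge1$ and $r\ge0$, the inclusion $\iota\colon\N(\I_n,r)\hookrightarrow\N(\I_n,r+1)$ is null-homotopic.
\end{theorem}

\begin{proof}
We use induction on $n$.
For $n=1$ the target is a simplex.
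For $n\ge2$, let $\pi$ be the projection onto the subcube $Q=\{x:x_n=0\}$.
The map $\iota\pi$ factors through $\N(Q,r)\hookrightarrow\N(Q,r+1)$, so it is null-homotopic.
It remains to show that $\iota\simeq\iota\pi$.

Let $r=2k$.
If $\sigma\subseteq N_k[v]$, then $\sigma\cup\pi(\sigma)\subseteq N_k[v]\cup N_k[v^n]$.
So $\iota$ and $\iota\pi$ are contiguous.

Let $r=2k+1$.
Define $\rho(x)=\pi(x)$ for even $x$, and $\rho(x)=x$ for odd $x$.
Let $\sigma\subseteq N_{k+1}[v]\cap N_{k+1}[w]$ with $v\sim w$, labeled so that $|v|\equiv k\pmod2$.
By parity, the even vertices of $\sigma$ lie in $N_k[v]$ and the odd ones lie in $N_k[w]$.
Since $\pi$ moves each vertex by at most one and does not increase distances,
\[
\sigma\cup\rho(\sigma)\subseteq N_{k+1}[v]\qquad\text{and}\qquad\rho(\sigma)\cup\pi(\sigma)\subseteq N_{k+1}[\pi(w)].
\]
Thus $\rho$ is a simplicial map $\N(\I_n,r)\to\N(\I_n,r+1)$ that is contiguous to both $\iota$ and $\iota\pi$.
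\end{proof}

\section{Conclusion and open questions}
\label{sec:conclusion}

The complexes $\N(\I_n,r)$ are wedges of spheres for $r\le4$, but not for large $r$ outside the trivial range of $n$.
The scale $r_0$ produced by our construction is very large.

\begin{question}
What is the least $r$ for which some $\N(\I_n,r)$ has torsion in its homology?
Is $\N(\I_n,5)$ always a wedge of spheres?
\end{question}

At odd scales our results are asymptotic.
The formula $3\cdot2^k-1$ in (Q3) holds for $k\le1$ by~\cite{ASS} (for $n\ge4$ when $k=1$).
It fails for $k=3$ by Example~\ref{ex:7}, and for every $k\ge5$ by Theorem~\ref{thm:top}.

\begin{question}
Let $n\ge m=k+2$, where $m+1$ is a power of two.
Is $h(n,2k+1)=2^m-\frac{2^m}{m+1}-2$, the value given by the Hamming code?
Is the collapsibility number one more than this?
\end{question}

Finally, Proposition~\ref{prop:classes}(i) gives homology in degree $r$ when $n>r$, and for $r\le4$ there is no reduced homology in lower degrees.

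\begin{question}
Is $\N(\I_n,r)$ always $(r-1)$-connected?
\end{question}

\end{document}
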